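\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\cR}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{custom}[theorem]{}

\title{Sums of perfect matchings in graphs with no Petersen minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with no Petersen minor, and let $P$ be its perfect matching polytope. Lov\'asz (1987) proved that every integral vector in the linear hull of $P$ is an integer combination of perfect matchings. He conjectured that every integral point of $kP$ is in fact a sum of $k$ perfect matchings, a statement that contains the Four Colour Theorem. We prove the conjecture for all points whose nonzero slacks are at least $\varepsilon k$, once $k\geq \varepsilon^{-O(\log(1/\varepsilon))}$. The threshold is independent of $G$. In particular, if $G$ is an $r$-graph with no Petersen minor, then $kG$ is $kr$-edge-colourable for every $k\geq r^{O(\log r)}$. We also prove Tutte's $4$-flow conjecture up to a bounded multiplicity for graphs of bounded degree. The key step shows that every $r$-graph with no Petersen minor becomes $1$-factorable after adding $O(r)$ copies of any one perfect matching. It combines the circuit cover theorem of Alspach, Goddyn, and Zhang with graph minor structure and the recently settled planar case.
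\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a graph, with parallel edges allowed but no loops. We identify edge sets with their incidence vectors, and write $P(G)$ for the convex hull of the perfect matchings. By Edmonds' theorem~\cite{Edm65}, $P(G)$ is described by $x\geq 0$, the equations $x(\delta(v))=1$ for $v\in V$, and the inequalities $x(\delta(U))\geq 1$ for odd sets $U\subset V$. An \emph{$r$-graph} is an $r$-regular graph with $|\delta(U)|\geq r$ for every odd $U$. Reading entries as multiplicities, the integral points of $rP(G)$ are the $r$-graphs supported on $G$. Such a point is a sum of $r$ perfect matchings exactly when the $r$-graph is $r$-edge-colourable.

If perfect matchings may be subtracted as well as added, the picture is complete. Extending work of Seymour~\cite{Sey79} on cubic graphs, Lov\'asz~\cite{Lov87} showed that the perfect matchings generate every integral vector of their linear hull unless $G$ has a Petersen brick. Carvalho, Lucchesi, and Murty~\cite{CLM02} found a lattice basis made of perfect matchings, and Abdi and Silina~\cite{AS25} gave short polyhedral proofs of both results. See also Silina~\cite{Sil23} on the coefficients needed for the all-ones vector.

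The lattice was introduced as a relaxation of the colouring problem, where subtraction is forbidden. For that problem Lov\'asz~\cite{Lov87} made the following conjecture (see also~\cite{God93}).
\begin{quote}
\emph{If $G$ has no Petersen minor, then every integral point of $kP(G)$ is a sum of $k$ perfect matchings. Equivalently, every $r$-graph with no Petersen minor is $r$-edge-colourable.}
\end{quote}
The case $r=3$ is Tutte's edge-colouring conjecture~\cite{Tut66}, whose proof was announced by Robertson, Sanders, Seymour, and Thomas; see~\cite{RST97,ESST16}. The planar case is a conjecture of Seymour. It was proved for $r\leq 8$ in~\cite{Gue05,DKK16,CEKS15,CES15}, and very recently for all $r$~\cite{JMS26}. For a general $r$-graph $G$ with no Petersen minor, the theorems of Edmonds and Lov\'asz imply that $k\cdot\1$ is a sum of perfect matchings for all large $k$, but the threshold they give grows with $G$. To our knowledge, no multiple independent of the size of $G$ was known for any $r\geq 4$.

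\subsection{The Main Theorem}

Call $w\in kP(G)$ \emph{$\varepsilon$-deep} if each of the slacks $w_e$, for $e\in E$, and $w(\delta(U))-k$, for odd $U$, is either $0$ or at least $\varepsilon k$.

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $c$ with the following property. Let $G$ be a graph with no Petersen minor, let $0<\varepsilon\leq 1/2$, and let $k\geq \varepsilon^{-c\log(1/\varepsilon)}$ be an integer. Then every $\varepsilon$-deep integral point of $kP(G)$ is a sum of $k$ perfect matchings.
\end{theorem}

If $G$ is an $r$-graph, then $k\cdot \1$ is a $(1/r)$-deep point of $krP(G)$. This gives the following.

\begin{corollary}\label{r-graph}
Let $G$ be an $r$-graph with no Petersen minor, where $r\geq 2$. For every integer $k\geq r^{c\log r}$, there is a list of $kr$ perfect matchings of $G$ covering every edge exactly $k$ times.
\end{corollary}

For the Petersen graph itself the conclusion fails for every odd $k$. We stress that Lov\'asz's conjecture, which is the case $k=1$ of the corollary, remains open.

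The method also applies to flows. An \emph{even subgraph} is an edge set, possibly empty, with even degree at every vertex. Tutte's $4$-flow conjecture~\cite{Tut66} asserts that the next theorem holds with $k=1$.

\begin{theorem}\label{flow}
For every $\Delta$ there is an integer $k\geq 1$ such that every bridgeless graph with no Petersen minor and maximum degree at most $\Delta$ has a list of $3k$ even subgraphs covering every edge exactly $2k$ times.
\end{theorem}

\subsection{Circuits, planar graphs, and tree-decompositions}

We now collect the results that we use without proof.

\paragraph{Sums of circuits.} A \emph{circuit} is a minimal nonempty even subgraph.

\begin{theorem}[Alspach, Goddyn, and Zhang~\cite{AGZ94}]\label{AGZ}
Let $G$ have no Petersen minor. Suppose $p\in\cZ^E$ is a nonnegative real combination of circuits, and $p(\delta(v))$ is even for all $v\in V$. Then $p$ is a sum of circuits.
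\end{theorem}

Denote by $Q(G)$ the convex hull of the even subgraphs. It is described~\cite{BG86} by $0\leq x\leq 1$ and
\begin{equation}\label{cycle-ineq}
x(\delta(U)\setminus F)+\sum_{e\in F}(1-x_e)\geq 1\qquad \text{for } U\subset V,\ F\subseteq \delta(U),\ |F| \text{ odd}.
\end{equation}

\paragraph{The planar case.} The following theorem comes from a recent preprint. Our main results depend on it, through item~\ref{plane} only.

\begin{theorem}[\cite{JMS26}]\label{planar}
Every planar $r$-graph is $r$-edge-colourable.
\end{theorem}

\paragraph{Tree-decompositions.} Let $(T,(B_t)_{t\in V(T)})$ be a tree-decomposition of $G$. Its \emph{adhesion sets} are the sets $B_s\cap B_t$ for $st\in E(T)$. The \emph{torso} at $t$ is the simple graph obtained from $G[B_t]$ by making each adhesion set at $t$ a clique.

The \emph{shallow vortex grid} $\mathcal S_j$ is obtained from the cylindrical grid with $j$ concentric cycles of length $4j$ as follows. If $v_1\cdots v_{4j}$ is the innermost cycle, add the \emph{crosses} $\{v_{4i-3}v_{4i-1},\,v_{4i-2}v_{4i}\}$ for $1\leq i\leq j$.

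\begin{theorem}[Thilikos and Wiederrecht~\cite{TW24}]\label{TW}
For every $j$ there is an $\alpha$ such that every graph with no $\mathcal S_j$ minor has a tree-decomposition in which each torso has Euler genus at most $\alpha$ after deleting at most $\alpha$ vertices.
\end{theorem}

The \emph{face-width} of a graph drawn in a surface is the least number of points in which a non-contractible closed curve meets the drawing.

\begin{theorem}[Robertson and Seymour~\cite{RS88}]\label{RS}
Let $J$ be a graph that embeds in a surface $\Sigma$ other than the sphere. Then every graph embedded in $\Sigma$ with sufficiently large face-width has a $J$ minor.
\end{theorem}

\subsection{Proof ingredients: the Torso Lemma and the Padding Theorem}

\paragraph{The Torso Lemma.} Excluding the Petersen graph rules out both vortices and positive genus.

\begin{lemma}\label{torso}
There is a constant $a$ such that every graph with no Petersen minor has a tree-decomposition with the following property. For each node $t$ there is a set $Z_t\subseteq B_t$ of size at most $a$, such that the graph $H_t$ obtained from the torso by deleting $Z_t$ has no $K_4$ subgraph and has a plane drawing in which every triangle bounds a face.
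\end{lemma}

\paragraph{The Padding Theorem.} Our second ingredient proves Lov\'asz's conjecture, at every level, in a fixed proportion of the polytope around each vertex.

\begin{theorem}\label{padding}
There is an absolute integer constant $C\geq 1$ such that the following hold for every graph $G$ with no Petersen minor and every integer $\ell\geq 1$.
\begin{enumerate}
\item[(1)] If $w\in \ell P(G)\cap\cZ^E$ and $N$ is a perfect matching, then $w+C\ell N$ is a sum of $(C+1)\ell$ perfect matchings.
\item[(2)] Suppose $G$ has maximum degree at most $\Delta$. If $w\in \ell Q(G)\cap \cZ^E$ has $w(\delta(v))$ even for all $v$, and $N$ is an even subgraph, then $w+C\Delta\ell N$ is a sum of $(C\Delta+1)\ell$ even subgraphs.
\end{enumerate}
\end{theorem}

Theorem~\ref{AGZ} alone gives these statements with a number of copies of $N$ that grows with $G$. That use of a cone theorem at the vertices of a polytope is known; Laso\'n and Micha{\l}ek~\cite{LM22} use it to show that the cut polytopes of $K_5$-minor-free graphs are very ample. The new point is that $O(\ell)$ copies suffice.

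\paragraph{Proof outline.} For the Padding Theorem, we express the difference between $w$ and $\ell N$ by $N$-alternating circuits, and regroup them into $O(\ell)$ families of disjoint circuits. Within one torso the planar case does this. Few circuits pass through any adhesion set, so different torsos can share the same families.

To remove the padding we apply the theorem again, with each of the perfect matchings it produced in the role of $N$. Each round shrinks the share of the original $N$ by a constant factor. After $O(\log(1/\varepsilon))$ rounds this share is small enough to be taken out of a deep point.

\paragraph{Paper outline.} The Torso Lemma is proved in \S\ref{sec:torso}. In \S\ref{sec:ingredients} we regroup circuits, and in \S\ref{sec:padding} we deduce the Padding Theorem. The Main Theorem and Theorem~\ref{flow} are proved in \S\ref{sec:main}.

\section{Proof of the Torso Lemma}\label{sec:torso}

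Let $G$ have no Petersen minor. Denote by $\mathcal K(\alpha,g)$ the class of graphs from which at most $\alpha$ vertices can be deleted so that every component has Euler genus at most $g$. This class is closed under taking subgraphs.

\paragraph{No vortices.} Consider the usual drawing of the Petersen graph, with an outer pentagon and an inner pentagram. Its five crossings are the corners of the central region. Around each crossing, place four subdivision vertices, and remove the two crossing segments between them. What remains is drawn without crossings in a disc, with the twenty new vertices on the boundary. They appear in five consecutive groups of four. In each group, the removed segments joined the first vertex to the third, and the second to the fourth.

Copy this drawing onto a sufficiently fine grid, with the five groups at five crosses. This shows that the Petersen graph is a minor of some $\mathcal S_j$. By Theorem~\ref{TW}, $G$ has a tree-decomposition with all torsos in $\mathcal K(\alpha,g)$, for absolute constants $\alpha$ and $g$.

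\paragraph{An extremal decomposition.} We use a standard extremal choice; compare~\cite{DM18}. Among the tree-decompositions with all torsos in $\mathcal K(\alpha,g)$, take one for which $(n_{|V|},\ldots,n_1,n_0)$ is lexicographically smallest, where $n_i$ is the number of bags of size $i$. For each node $t$, let $Z_t$ be a set of vertices to be deleted as in the definition of $\mathcal K(\alpha,g)$, and let $H_t$ be the torso minus $Z_t$. We claim the following.
\begin{enumerate}
\item[(a)] No clique of $H_t$, including the empty one, separates $H_t$.
\item[(b)] For every edge $st$ of $T$, there is a connected set of vertices occurring only on the side of $s$ whose neighbourhood in $G$ is all of $B_s\cap B_t$.
\end{enumerate}

Suppose a clique $K$ separates $H_t$, and let $D$ be a component of $H_t-K$. Replace $B_t$ by the two adjacent bags $Z_t\cup K\cup D$ and $B_t\setminus D$. Each old adhesion set at $t$ is a clique of the torso, so it lies in one of them. Both bags are smaller than $B_t$, and their torsos minus $Z_t$ are subgraphs of $H_t$. This contradiction proves (a).

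For (b), put $S:=B_s\cap B_t$. Let $D_1,\ldots,D_q$ be the components of the subgraph induced by the vertices occurring only on the side of $s$. Let $S_i\subseteq S$ be the neighbourhood of $D_i$, and suppose $S_i\neq S$ for all $i$. Replace the side of $s$ by $q$ copies of it attached to $t$, intersecting the bags of the $i$th copy with $D_i\cup S_i$. This is a tree-decomposition whose torsos are subgraphs of the old ones.

Consider an old bag $B$ on that side with $|B|\geq |S|$. Either all its copies are smaller than $B$, or one copy equals $B$ and the others have size less than $|S|$. The first alternative holds for $B_s$, since $B_s\supseteq S$. Hence the sequence $(n_i)$ has decreased, and (b) follows.

\paragraph{No genus.} Suppose $g\geq 1$. The Petersen graph embeds in the projective plane and in the torus, and so in every surface but the sphere. By Theorem~\ref{RS}, there is an $f\geq 4$ such that face-width at least $f$ forces a Petersen minor in all surfaces of Euler genus between $1$ and $g$.

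Let $H_t$ be non-planar. It is connected by (a). Embed it in a surface of least Euler genus, and suppose the face-width is at least $f$. Then every triangle bounds a disc, and some vertex lies outside this disc. By (a), the disc is a face. Thus $H_t$ has no $K_4$ subgraph, as its four faces would form a sphere. So every adhesion set at $t$ has at most three vertices in $H_t$.

The Petersen graph is cubic, so $H_t$ contains a subdivision $R$ of it. Since $R$ has no triangle, the edges of $R$ inside any one adhesion set $B_s\cap B_t$ have a common end. Whenever there are such edges, contract the connected set given by (b) onto that end. These connected sets are disjoint from $B_t$ and from each other. We obtain a minor of $G$ containing $R$, a contradiction.

Thus some non-contractible simple closed curve meets $H_t$ in fewer than $f$ vertices and nowhere else. Delete these vertices and cut the surface along the curve. Every remaining component has Euler genus at most $g-1$. Hence all torsos lie in $\mathcal K(\alpha+f,g-1)$. Choosing an extremal decomposition for this class and repeating, we reach $g=0$ with $\alpha$ still an absolute constant.

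\paragraph{The planar torsos.} Take an extremal decomposition for $\mathcal K(\alpha,0)$, and draw each $H_t$ in the plane. By (a), every triangle bounds a face, and $H_t$ contains $K_4$ only if $H_t=K_4$. In that case we add its four vertices to $Z_t$. The lemma holds with $a=\alpha+4$. \qed

\section{Ingredients for the Padding Theorem}\label{sec:ingredients}

A list of even subgraphs has \emph{congestion at most $\ell$} if every vertex lies on at most $\ell$ of its members. Throughout this section, $G$ has no Petersen minor, and $\mathcal C$ is a list of circuits of $G$ with congestion at most $\ell$.

Fix a tree-decomposition as in the Torso Lemma, and root it. Let $S_t$ be the adhesion set between $t$ and its parent, with $S_t=\emptyset$ at the root. Note that $|S_t|\leq a+3$. Let $V_t$ be the set of vertices outside $S_t$ that occur in $B_t$ or in the bag of a descendant of $t$. Every neighbour of $V_t$ lies in $S_t$.

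Assign each circuit of $\mathcal C$ to the node nearest the root whose bag it meets, and let $\mathcal C_t$ be the list of circuits assigned to $t$. Each of them meets $B_t$ and has all its vertices in $V_t$.

\begin{custom}\label{plane}
{\bf Regrouping in the plane.} \emph{Let $F_1,\ldots,F_m$ be even subgraphs of a planar graph, with congestion at most $h$. Then $\sum_i F_i$ is a sum of $2h$ even subgraphs.}

Delete the edges and vertices on no $F_i$. While some vertex has degree at least four, split it in the plane into two vertices of smaller degree joined by a new edge, and add this edge to those $F_i$ that need it to remain even. Every edge of the resulting graph $\Gamma$ lies in at most $h$ of the $F_i$. It suffices to treat $\Gamma$, since contracting the new edges keeps subgraphs even.

We now use Fisher's construction~\cite{Fis66}. Replace each vertex of degree three by a triangle, and each vertex of degree two by an edge. The result is a planar graph in which $E(\Gamma)$ is a perfect matching $N$. The map $M\mapsto N\setminus M$ is a bijection from its perfect matchings to the even subgraphs of $\Gamma$. Let $M_i$ correspond to $F_i$, and put
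$$w:=\sum_{i=1}^m M_i-(m-2h)N.$$
Then $w\geq 0$ has degree $2h$ at every vertex, and $w_e=2h-\sum_i (F_i)_e\geq h$ for $e\in N$.

An odd cut that meets $N$ once has weight at least $m-(m-2h)=2h$. Any other odd cut meets $N$ at least three times, and has weight at least $3h$. So $w$ defines a planar $2h$-graph, and by Theorem~\ref{planar} it is a sum of $2h$ perfect matchings. The corresponding even subgraphs cover each $e\in N$ exactly $2h-w_e$ times, as required.
\end{custom}

\begin{custom}\label{node}
{\bf Regrouping at one node.} \emph{The sum of $\mathcal C_t$ is a sum of at most $(a+6)\ell$ even subgraphs, all of whose components meet $B_t$.}

At most $a\ell$ circuits of $\mathcal C_t$ meet $Z_t$. We keep these as they are. Let $\mathcal C'$ consist of the others.

For each child $s$ of $t$, the set $S_s\setminus Z_t$ is a clique of $H_t$. For each nonempty clique $K$ arising in this way, let $E_K$ be the set of edges with an end in $V_s$ for some child $s$ with $S_s\setminus Z_t=K$. The sets $E_K$ are pairwise disjoint. Every edge of a circuit in $\mathcal C'$ lies in $G[B_t\setminus Z_t]$ or in some $E_K$.

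For $F\in\mathcal C'$, call $F\cap E_K$ a \emph{$K$-piece} if it is nonempty. Since $F$ meets $B_t$ and avoids $Z_t$, every component of a $K$-piece meets $K$. As $|K|\leq 3$, there are at most $3\ell$ $K$-pieces, counted with multiplicity. The vertices of odd degree in a $K$-piece lie in $K$, so there are none or two of them. We call them its \emph{ends}.

Let $\Gamma$ be obtained from $G[B_t\setminus Z_t]$ by adding, for each $K$, a new vertex $y_K$ adjacent to all of $K$. Then $\Gamma$ is planar, because every triangle of $H_t$ bounds a face. In each $F\in\mathcal C'$, replace every $K$-piece by the edges from $y_K$ to its ends. This gives even subgraphs of $\Gamma$ with congestion at most $3\ell$. By~\ref{plane}, their sum equals $F'_1+\cdots+F'_{6\ell}$ for some even subgraphs $F'_i$ of $\Gamma$.

Fix $K$. An even subgraph uses none or two of the at most three edges at $y_K$. So the total loads on these edges determine how often each pair of them is used. Hence, for distinct $u,v\in K$, the number of $F'_i$ containing $y_Ku$ and $y_Kv$ equals the number of $K$-pieces with ends $u,v$. Match them up, and replace the two edges by the piece. Then add the $K$-pieces without ends to distinct $F'_i$ that avoided $y_K$. There are enough of these, as there are at most $3\ell$ pieces in all.

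Doing so for every $K$ yields $6\ell$ even subgraphs of $G$ with the same sum as $\mathcal C'$. Each of their components meets $B_t$.
\end{custom}

\begin{custom}\label{tree}
{\bf Regrouping along the tree.} \emph{The sum of $\mathcal C$ is a sum of $C\ell$ even subgraphs, where $C:=2a+9$.}

Call the even subgraphs given by~\ref{node} the \emph{layers} of $t$. Their vertices lie in $V_t$. The layers of all nodes have the same sum as $\mathcal C$, and this sum has degree at most $2\ell$ at each vertex. So every vertex lies on at most $\ell$ layers.

Suppose a layer of a proper ancestor $s$ of $t$ meets $V_t$. The component in question also meets $B_s$, which is disjoint from $V_t$. It therefore meets $S_t$. Thus at most $(a+3)\ell$ layers of proper ancestors of $t$ meet $V_t$.

Now colour the layers from the root down. Give the at most $(a+6)\ell$ layers of $t$ distinct colours, avoiding the colours of those ancestor layers. This needs at most $C\ell$ colours. If neither of $t,t'$ is an ancestor of the other, then $V_t\cap V_{t'}=\emptyset$. Hence layers of the same colour are vertex-disjoint, and each colour class sums to an even subgraph.
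\end{custom}

\section{Proof of the Padding Theorem}\label{sec:padding}

Let $C$ be as in~\ref{tree}. In both parts, write $w=\sum_M\lambda_M M$ with $\lambda\geq 0$ and $\sum_M\lambda_M=\ell$. Here $M$ ranges over the perfect matchings in part (1), and over the even subgraphs in part (2). Put
$$p:=\sum_M\lambda_M\,(M\triangle N),\qquad\text{so that}\qquad p_e=\begin{cases}w_e & \text{if } e\notin N,\\ \ell-w_e&\text{if } e\in N.\end{cases}$$
Each $M\triangle N$ is an even subgraph, so the integral vector $p$ is a nonnegative combination of circuits. Observe also that for any edge sets $F_1,\ldots,F_q$,
\begin{equation}\label{switch}
p=\sum_{i=1}^q F_i\qquad\text{implies}\qquad\sum_{i=1}^q (N\triangle F_i)=w+(q-\ell)N.
\end{equation}

\paragraph{Perfect matchings.} Let $v$ be a vertex, and let $e$ be the edge of $N$ at $v$. Then
\begin{equation}\label{tight}
p(\delta(v)\setminus \{e\})=\ell-w_e=p_e.
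\end{equation}
So $p(\delta(v))$ is even and at most $2\ell$. By Theorem~\ref{AGZ}, $p$ is a sum of circuits, and these have congestion at most $\ell$. By~\ref{tree}, adding empty sets as needed, we can write $p=F_1+\cdots+F_q$ with $q=(C+1)\ell$ and each $F_i$ even.

Every even subgraph $F$ satisfies $|F\cap(\delta(v)\setminus\{e\})|\geq |F\cap \{e\}|$. By~\eqref{tight}, equality holds for each $F_i$. So at every vertex, $F_i$ has either no edge, or the edge of $N$ and exactly one other. Thus each $N\triangle F_i$ is a perfect matching, and~\eqref{switch} proves part (1).

\paragraph{Even subgraphs.} Here $p(\delta(v))\equiv w(\delta(v))+\ell\,|N\cap\delta(v)|\equiv 0\pmod 2$, and $p(\delta(v))\leq \Delta\ell$. By Theorem~\ref{AGZ} and~\ref{tree}, $p$ is a sum of $q=(C\Delta+1)\ell$ even subgraphs $F_i$. Each $N\triangle F_i$ is even, so~\eqref{switch} proves part (2). \qed

\section{Proof of the Main Theorem}\label{sec:main}

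The Padding Theorem holds for every choice of $N$, and so it can be iterated.

\begin{lemma}\label{iterate}
Let $\mathcal F$ be a family of edge sets, let $v\in\cZ^E$, and let $D,\rho$ be positive integers. Suppose that $v+DM$ is a sum of $D+\rho$ members of $\mathcal F$ for every $M\in\mathcal F$. Put
$$a_s:=\frac{(D+\rho)^s-D^s}{\rho}.$$
Then $a_sv+D^sN$ is a sum of $(D+\rho)^s$ members of $\mathcal F$, for all $N\in \mathcal F$ and $s\geq 0$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Suppose $a_sv+D^sN=\sum_i M_i$, with $(D+\rho)^s$ terms. Then
$$\sum_i (v+DM_i)=\big((D+\rho)^s+Da_s\big)v+D^{s+1}N=a_{s+1}v+D^{s+1}N,$$
and the left side is a sum of $(D+\rho)^{s+1}$ members of $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first fix the parameters. Put
$$\eta:=\frac{\varepsilon^2}{2},\qquad \gamma:=\frac{\eta}{24C},\qquad \rho:=2\left\lceil\frac{2}{\eta\gamma}\right\rceil,\qquad D:=C\rho.$$
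Let $s$ be the least integer with $(1+1/C)^s\geq 1+1/\gamma$, and let $a_s$ be as in Lemma~\ref{iterate}. Since $a_s\rho=D^s\big((1+1/C)^s-1\big)$, we have
\begin{equation}\label{small-share}
D^s\leq \gamma a_s\rho.
\end{equation}
Now $\rho=O(\varepsilon^{-4})$ and $s=O(\log(1/\varepsilon))$. So, for a suitable absolute constant $c$, the hypothesis on $k$ gives
\begin{equation}\label{large-k}
\gamma k\geq (D+\rho)^s\geq a_s\rho.
\end{equation}
Let $w$ be an $\varepsilon$-deep integral point of $kP(G)$. We proceed by induction on $|V|$.

\paragraph{Cuts with no slack.} Deleting the edges of weight zero and treating components separately, we may assume that $G$ is connected and that $w_e\geq \varepsilon k$ for all $e$.

Suppose $w(\delta(U))=k$ for an odd set $U$ with $1<|U|<|V|-1$. Then $G[U]$ is connected: one of its components is odd and already accounts for weight $k$, so any other would have no edge leaving it. The same holds for $G[V\setminus U]$. Thus contracting either shore gives a minor of $G$, on which $w$ restricts to an $\varepsilon$-deep point of $k$ times the perfect matching polytope. By induction, both restrictions are sums of $k$ perfect matchings. Each $e\in\delta(U)$ occurs $w_e$ times in both lists, so the lists can be paired up and merged into $k$ perfect matchings of $G$ with sum $w$.

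We may therefore assume that $x:=w/k$ satisfies $x(\delta(U))\geq 1+\varepsilon$ for every such $U$. We claim that every $x'\in\cR^E$ with all degrees equal to $1$ and $\|x'-x\|_\infty\leq\eta$ lies in $P(G)$. Indeed, $x_e\geq\varepsilon$ gives $x'\geq(1-\varepsilon/2)x$, and $(1-\varepsilon/2)(1+\varepsilon)\geq 1$.

\paragraph{Setting the padding aside.} Fix a perfect matching $N$, and put
$$t:=\lfloor \eta k/4\rfloor,\qquad y:=\frac{w-tN}{k-t}.$$
By~\eqref{large-k}, $\eta k/4\geq 1$, and so $t\geq \eta k/8=3C\gamma k$. Also $\|y-x\|_\infty\leq t/(k-t)\leq \eta/2$. Consequently,
\begin{equation}\label{ball}
\text{every } x' \text{ with all degrees } 1 \text{ and } \|x'-y\|_\infty\leq \eta/2 \text{ lies in } P(G).
\end{equation}

\paragraph{A nearby point of small level.} In the bipartite double cover of $G$, give both copies of each edge $e$ the value $\rho y_e/2$. All degrees equal the integer $\rho/2$. By total unimodularity, each value can be rounded up or down to an integer without changing the degrees. Adding the two copies of each edge, we obtain $v\in\cZ^E$ with all degrees $\rho$ and $\|v-\rho y\|_\infty\leq 2$. Since $2/\rho\leq\eta/2$, it follows from~\eqref{ball} that $v\in\rho P(G)$.

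By part (1) of the Padding Theorem and Lemma~\ref{iterate}, $a_sv+D^sN$ is a sum of perfect matchings.

\paragraph{The remainder.} Let $j\geq 0$ be the largest integer with $ja_s\rho\leq k-t-\gamma k$. Put
$$\ell:=k-t-ja_s\rho,\qquad u:=w-tN-ja_sv.$$
Then $u$ is integral and has all degrees $\ell$. By~\eqref{large-k}, $\gamma k\leq \ell\leq 2\gamma k$. Moreover $u-\ell y=ja_s(\rho y-v)$, so
$$\|u-\ell y\|_\infty\leq 2ja_s\leq \frac{2k}{\rho}\leq\frac{\eta\gamma k}{2}\leq\frac{\eta\ell}{2}.$$
By~\eqref{ball}, $u\in \ell P(G)$. The Padding Theorem now shows that $u+C\ell N$ is a sum of perfect matchings. Finally,
$$w=j\,(a_sv+D^sN)+(u+C\ell N)+(t-jD^s-C\ell)\,N.$$
The last coefficient is nonnegative, because~\eqref{small-share} gives $jD^s+C\ell\leq \gamma k+2C\gamma k\leq t$. Hence $w$ is a sum of perfect matchings, and by counting degrees there are $k$ of them.
\end{proof}

The result on flows follows in the same way, and needs no rounding.

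\begin{proof}[Proof of Theorem~\ref{flow}]
Let $x:=\frac23\cdot\1$. At $x$, the left side of~\eqref{cycle-ineq} equals $q/3$, where $q:=2|\delta(U)|-|F|\geq|\delta(U)|$. As $G$ is bridgeless, $q\geq 3$, and so $x\in Q(G)$. Write $x$ as a convex combination of even subgraphs, and let $N$ be one with positive coefficient. Put $v:=12x-N=8\cdot\1-N$.

We claim that $v\in 11\,Q(G)$. Clearly $0\leq v_e\leq 11$. If an inequality~\eqref{cycle-ineq} is tight at $x$, then it is tight at $N$, and hence at $v/11$. Otherwise $q\geq 4$. Then twelve times the slack at $x$ is $4(q-3)\geq q\geq|\delta(U)|$, which exceeds the slack at $N$. This proves the claim.

All degrees of $v$ are even. By part (2) of the Padding Theorem, Lemma~\ref{iterate} applies to the family of even subgraphs, with $\rho=11$ and $D=11C\Delta$. Choose $s$, depending only on $\Delta$, such that $a_s\geq D^s$. Then
$$8a_s\cdot\1=(a_sv+D^sN)+(a_s-D^s)N$$
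is a sum of $(D+11)^s+a_s-D^s=12a_s$ even subgraphs. The theorem holds with $k=4a_s$.
\end{proof}

\end{document}
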